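\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof for Market Equilibrium with Transaction Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What a buyer pays for a good often depends on who and where she is. In a Fisher market with transaction costs, buyer $i$ pays $p_j+c_{ij}$ for a unit of a good with price $p_j$. Chakraborty, Devanur and Karande proved that, for linear utilities, an $\epsilon$-approximate equilibrium can be found in $O\left(\frac1\epsilon(n+\log m)mn\log(B/\epsilon)\right)$ operations. Here there are $n$ buyers and $m$ goods, and $B$ is $1+\epsilon$ times the total budget.

We give a short, self-contained proof using a simpler algorithm. It keeps one price per good and keeps every budget fully spent. Three of the four equilibrium conditions then hold throughout, and one integer potential bounds the work needed to reach the fourth.
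\end{abstract}

\section{Introduction}

Freight charges, tariffs and trade barriers make the same good cost more for some buyers than for others. Chakraborty, Devanur and Karande \cite{CDK10} modeled this by adding to the Fisher market a per-unit cost for each pair of a buyer and a good. They showed that an approximate equilibrium can still be computed within the time bound of the auction of Garg and Kapoor \cite{GK06}. The difficulty is that, with such costs, reallocation does not conserve money and can run in cycles. This paper gives a simpler proof of their theorem.

\subsection*{Fisher's Market Model with Transaction Costs}

There are $n$ buyers and one unit of each of $m$ divisible goods. Buyer $i$ has a budget $B_i>0$. Each unit of good $j$ gives her utility $u_{ij}\ge0$ and carries a transaction cost $c_{ij}\ge0$. At positive prices $p$, her \emph{effective prices} and her best \emph{bang-per-buck} are
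\[
q_{ij}=p_j+c_{ij},\qquad \alpha_i=\max_j\, u_{ij}/q_{ij}.
\]
Pairs with $c_{ij}=\infty$ are left out throughout, and each buyer is assumed to have some good of finite cost.

\medskip
\noindent\textbf{Approximate Equilibrium}: Let $x_{ij}\ge0$ be the amount of good $j$ given to buyer $i$. As in \cite{CDK10}, the pair $(p,x)$ is an \emph{$\epsilon$-approximate equilibrium} if, for all $i$ and $j$,
\begin{align}
&\textstyle\sum_k q_{ik}x_{ik}=B_i, \label{budget}\\
&\textstyle\sum_k x_{kj}\le1, \label{supply}\\
&p_j>\epsilon\ \Rightarrow\ \textstyle\sum_k x_{kj}\ge 1/(1+\epsilon), \label{sold}\\
&x_{ij}>0\ \Rightarrow\ u_{ij}/q_{ij}\ge\alpha_i/(1+\epsilon). \label{best}
\end{align}
We take $0<\epsilon\le1$ and count arithmetic operations and comparisons at unit cost. Since the input has to be read, $\log(B/\epsilon)$ in a time bound is understood to be at least $1$.

\subsection*{Our Results and Methods}

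We prove the main theorem of \cite{CDK10}, with the same notion of equilibrium and for arbitrary transaction costs. The factor $n+\log m$ in their bound comes out slightly smaller, as $\min\{m,n\}+\log m$. Three changes shorten the proof.

\begin{itemize}
\item \emph{Goods may be oversold, and budgets are always spent.} The auction of \cite{CDK10} keeps the allocation feasible. It therefore sells each good at two prices, tracks unspent money and unsold stock, and merges the two price tiers in a final phase. Our state is a price vector and a matrix of spending. Its invariants are the conditions \eqref{budget}, \eqref{sold} and \eqref{best} themselves, and the last state is the output.

\item \emph{A cycle is handled by extrapolation.} In \cite{CDK10}, a demand graph is built in each round, and transfers are routed along its paths and cycles. The amounts around a cycle come from a recurrence in the effective prices. We move one buyer's money at a time. If the excess demand returns to a good, we continue along the line through the earlier and the present spending matrix. Linearity gives everything we need about this step.

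\item \emph{One potential counts the work.} It replaces the separate counts for four kinds of event in \cite{CDK10}, as well as the auxiliary bipartite graph used there for amortization.
\end{itemize}

\subsection*{Related Work}

The closest work is \cite{CDK10}, which contains the only earlier proof of the theorem that we know. We use none of its lemmas, but we keep its outline of the running time: a walk follows the buyers' best goods until it stops or closes a cycle, each price increase pays for $O(n)$ walks, and each buyer keeps the goods in a priority queue. Raising a price by a factor $1+\epsilon$ only after outdated purchases are gone is the idea of Garg and Kapoor \cite{GK06}. Kapoor and Sarwat \cite{KS13} analyze a similar two-price auction, with paths and cycles, for the budgeted transportation problem.

Tolerating excess and pushing it locally comes from the push-relabel method of Goldberg and Tarjan \cite{GT88}, as does the scanning pointer in our implementation. For networks with gains, the $\epsilon$-relaxation method of Tseng and Bertsekas \cite{TB00} alternates price changes, pushes along an arc and pushes around a cycle. Our three steps correspond to these, and our extrapolation is a push around a cycle obtained without computing gains. Their time bound depends on the gains, so it does not give the theorem.

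Recording money instead of goods is standard for Fisher markets \cite{DPSV08}. Budgets are always fully spent in proportional response dynamics \cite{Zhang11}, and Orlin's algorithm \cite{Orlin10} lets goods be oversold by a bounded amount. Ghiyasvand and Orlin \cite{GO12} give a simple approximation algorithm for linear exchange markets without transaction costs. Garg, Husi\'c and V\'egh \cite{GHV19} give an auction for weak gross substitute demands. Its bound is quadratic in $1/\epsilon$, and it assumes that demand is unchanged when prices and budgets are scaled together, which fails under transaction costs.

\subsection*{Extensions and Open Problems}

The authors of \cite{CDK10} ask for a fast asynchronous algorithm. Appendix~\ref{app:async} gives a partial answer. A variant of our algorithm without extrapolation converges under any order of atomic local steps, in a number of steps quadratic in $1/\epsilon$. We do not know whether a purely local rule can meet the bound of Theorem~\ref{thm:main} for all $\epsilon$. The main proof does not use the appendix.

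\medskip
\noindent\textbf{Outline}: Section~\ref{sec:algo} states the theorem and describes the algorithm. Section~\ref{sec:analysis} analyzes its reallocations and counts its operations.

\section{Algorithm}
\label{sec:algo}

\begin{theorem}\label{thm:main}
Let $B=(1+\epsilon)\sum_iB_i$ and $N=\min\{m,n\}$. An $\epsilon$-approximate equilibrium can be computed in
$O\left(\frac1\epsilon(N+\log m)\,mn\log(B/\epsilon)\right)$ operations.
\end{theorem}

\subsubsection*{Overview}

The algorithm maintains \eqref{budget}, \eqref{sold} and \eqref{best}, which we call \emph{the invariants}, and stops once \eqref{supply} holds. When a good is oversold, its buyers who prefer another good move their money there. If it has no such buyer, its price goes up.

\medskip
\noindent\textbf{Notation}: We store the prices $p_j$ and the money $b_{ij}\ge0$ that buyer $i$ spends on good $j$. These define the allocation $x_{ij}=b_{ij}/q_{ij}$ and the \emph{demand} $d_j=\sum_i x_{ij}$. At fixed prices, each demand is linear in $b$. Let $\pi(i)$ be a good attaining the maximum in $\alpha_i$, chosen anew only when a price changes.

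A good $j$ is \emph{oversold} if $d_j>1$. A pair $(i,j)$ is \emph{stale} if $b_{ij}>0$ and $u_{ij}/q_{ij}<\alpha_i$. In particular, $(i,\pi(i))$ is never stale. The potential is
\[
\Phi\ =\ 2\cdot\#\{\text{stale pairs}\}\ +\ \#\{j: d_j\ne1\}.
\]

\subsubsection*{Walks}

Initially every price is $\epsilon$, and each buyer $i$ spends her whole budget on $\pi(i)$. The invariants hold and no pair is stale, so $\Phi\le m$. As long as some good $j$ is oversold, we perform the following \emph{walk} from $j$.

\begin{description}
\item[Step 1 (raise).] If no pair $(i,j)$ is stale, multiply $p_j$ by $1+\epsilon$, leave $b$ unchanged, and end the walk.

\item[Step 2 (move).] Otherwise pick a stale pair $(i,j)$. Move money from $b_{ij}$ to $b_{i\pi(i)}$ until $b_{ij}=0$ or $d_j=1$. If $\Phi$ has decreased, end the walk. If not, set $j\leftarrow\pi(i)$.

\item[Step 3 (extrapolate).] If this walk has not been at $j$ before, go to Step~1. Otherwise let $\Delta$ be the change in $b$ since the walk was first at $j$. Replace $b$ by $b+\lambda\Delta$, where $\lambda\ge0$ is the largest value that keeps $b\ge0$ and $d_j\ge1$, and end the walk.
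\end{description}

There is one lemma for each step.

\begin{lemma}\label{lem:raise}
A raise at an oversold good $j$ preserves the invariants and increases $\Phi$ by at most $2n$. Only pairs containing $j$ can become stale.
\end{lemma}

\begin{proof}
Spending is unchanged, so \eqref{budget} holds. Each $q_{ij}$ grows by a factor of at most $1+\epsilon$, so $d_j$ stays above $1/(1+\epsilon)$. No other demand changes, and \eqref{sold} follows.

No $\alpha_i$ increases. Every buyer with $b_{ij}>0$ had $u_{ij}/q_{ij}=\alpha_i$ before the raise, so \eqref{best} holds at $j$ afterwards. At any other good $k$ the ratio $u_{ik}/q_{ik}$ is unchanged, so \eqref{best} persists there and no pair becomes stale. Thus the first term of $\Phi$ grows by at most $2n$. The second does not grow, since it already counted $j$.
\end{proof}

Call a move from $j$ to $k=\pi(i)$ \emph{neutral} if it leaves the set of stale pairs unchanged, lowers $d_j$ to exactly $1$, and raises $d_k$ from exactly $1$. A neutral move leaves $\Phi$ unchanged and makes $k$ oversold.

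\begin{lemma}\label{lem:move}
A move from an oversold good preserves the invariants and creates no stale pair. It either decreases $\Phi$ or is neutral.
\end{lemma}

A walk therefore continues only after neutral moves, and its current good is always oversold.

\begin{lemma}\label{lem:extra}
The value $\lambda$ in Step~3 exists. The extrapolation preserves the invariants, creates no stale pair, and decreases $\Phi$.
\end{lemma}

These two lemmas are proved in Section~\ref{sec:analysis}.

\begin{theorem}\label{thm:correct}
When the algorithm stops, $(p,x)$ is an $\epsilon$-approximate equilibrium.
\end{theorem}

\begin{proof}
The three lemmas give \eqref{budget}, \eqref{sold} and \eqref{best}. The stopping rule is \eqref{supply}.
\end{proof}

\section{Analysis}
\label{sec:analysis}

\subsection*{Correctness of the Algorithm}

Call a change of $b\ge0$ at fixed prices \emph{safe} if each buyer $i$ only shifts money from her stale pairs to $(i,\pi(i))$, and every demand that falls remains at least $1$. A safe change preserves \eqref{budget} and \eqref{sold}. Since money goes only to best goods, it also preserves \eqref{best} and creates no stale pair.

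\begin{proof}[Proof of Lemma~\ref{lem:move}]
A move from $j$ to $k=\pi(i)$ is safe. It changes only the demands $d_j$ and $d_k$, and $\Phi$ already counts $j$. So the second term of $\Phi$ grows by at most one. If $b_{ij}$ reaches $0$, the first term falls by two and $\Phi$ decreases. Otherwise the stale pairs are unchanged and $d_j$ reaches $1$, so $j$ is no longer counted. Then $\Phi$ decreases unless $k$ is newly counted. In that case $d_k$ was $1$, and the move is neutral.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
The matrix $\Delta$ is the sum of the neutral moves that led from $j$ back to $j$. At every other good on the way, demand rose from $1$ and then fell back to $1$. By linearity, adding a multiple of $\Delta$ to $b$ changes no demand other than $d_j$.

Each of these moves took a positive amount from a pair that is still stale and gave it to the same buyer's pair $(i,\pi(i))$, which is not stale. So $\Delta$ has a negative entry, and all its negative entries are at stale pairs. The allowed values of $\lambda$ thus form a closed bounded interval containing $0$, and each gives a safe change. At the largest one, either a stale pair has been emptied or $d_j=1$. Since $\Phi$ counted $j$ before and no other demand changes, $\Phi$ decreases in both cases.
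\end{proof}

\subsection*{Running Time of the Algorithm}

\begin{lemma}\label{lem:count}
The algorithm makes $R=O\left(\frac m\epsilon\log(B/\epsilon)\right)$ raises and at most $m+(2n+1)R$ walks. Each walk has at most $N+1$ moves.
\end{lemma}

\begin{proof}
Just before a raise at $j$ we have $1<d_j\le\sum_iB_i/p_j$, so just after it $p_j<B$. Prices start at $\epsilon$ and $\ln(1+\epsilon)\ge\epsilon/2$, which gives the bound on $R$.

The potential is a nonnegative integer and is initially at most $m$. A walk that ends in a raise adds at most $2n$ to it, and every other walk decreases it. So there are at most $m+2nR$ other walks.

Each move arrives at one of the goods $\pi(1),\dots,\pi(n)$, of which at most $N$ are distinct. A walk ends at the latest when it repeats a good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:correct} and Lemma~\ref{lem:count}, it remains to implement the steps. Each buyer $i$ keeps the ratios $u_{ij}/q_{ij}$ in a heap, whose top gives $\alpha_i$ and $\pi(i)$. We also keep the demands and a doubly linked list of the oversold goods. Setting these up takes $O(mn)$ operations. Updating them takes $O(n+n\log m)$ per raise and $O(1)$ per changed entry of $b$.

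To find a stale pair at $j$, we advance a pointer through the buyers, skipping those whose pair is not stale. A skipped pair cannot become stale before the next raise at $j$, and only then do we reset the pointer. All the skipping costs $O(n(m+R))$.

Apart from this search, a move takes $O(1)$ operations, including the test of whether it is neutral. A walk marks its goods and records its moves, and erases both when it ends. The record gives the $O(N)$ nonzero entries of $\Delta$, and $\lambda$ is the minimum of $O(N)$ ratios. So a walk costs $O(N)$, not counting raises and skipping. The total is
\[
O\bigl(mn+nR(1+\log m)+(m+nR)N\bigr)
=O\left(\tfrac1\epsilon(N+\log m)\,mn\log(B/\epsilon)\right).\qedhere
\]
\end{proof}

\appendix

\section{An Asynchronous Variant}
\label{app:async}

Walks can be dropped if each move uses the slack allowed by \eqref{sold}. Start as in Section~\ref{sec:algo}. In each step, take any oversold good $j$. If it has no stale pair, make a raise at $j$. Otherwise take any stale pair $(i,j)$ and move money from $b_{ij}$ to $b_{i\pi(i)}$ until $b_{ij}=0$ or $d_j=1/(1+\epsilon)$.

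\begin{theorem}
However the choices are made, this process reaches an $\epsilon$-approximate equilibrium within
$O\left(\frac m\epsilon\left(n+\frac1\epsilon\right)\log(B/\epsilon)\right)$ steps.
\end{theorem}

\begin{proof}
The new moves give money only to best goods and lower no demand below $1/(1+\epsilon)$. So they preserve the invariants and create no stale pair. Lemma~\ref{lem:raise} and the bound on $R$ hold as before.

There is no move out of $j$ before the first raise at $j$. Consider the period from a raise at $j$ until the next one, or the rest of the run if there is none. No pair at $j$ becomes stale in this period, so at most $n$ moves out of $j$ empty a pair. Also, the amount $s_j$ of good $j$ held in stale pairs never increases. Every other move out of $j$ lowers $s_j$ by more than $\epsilon/(1+\epsilon)$ and leaves $s_j\le d_j=1/(1+\epsilon)$. Hence there are at most $1+1/\epsilon$ such moves. After at most $R(n+2+1/\epsilon)$ steps no good is oversold, which is \eqref{supply}.
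\end{proof}

\end{document}
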